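\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{quest}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{Can the orbits of an anharmonic oscillator all be closed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
What remains of Bertrand's theorem on closed orbits when the force is not central?
We show that if a real polynomial potential in two or more variables has a non-degenerate minimum near which every motion is periodic, then it is quadratic.
No symmetry is assumed, and the period may vary from one motion to another.
We also show that for a confining polynomial potential of degree greater than two which has a non-degenerate critical point or algebraic coefficients, almost no motion is periodic.
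The proof combines analytic continuation to infinite energy with an arithmetic argument resting on the Gelfond--Schneider theorem.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{potential} we mean a non-constant real polynomial $V$ on $\R^d$.
Its \emph{leading form} is its homogeneous component of highest degree.
A \emph{motion} is a solution of $\ddot x=-\nabla V(x)$, or equivalently an orbit of the Hamiltonian vector field $\xi$ of the \emph{energy}
\begin{equation}
\label{energy}
H(x,p)=\tfrac12|p|^2+V(x)
\end{equation}
on the phase space $\R^{2d}$. We write $\phi_t$ for the flow of $\xi$.
A point $z$ of phase space, or the motion through it, is \emph{periodic} if $\phi_t(z)=z$ for some $t>0$.
If $V=\frac12\sum\omega_j^2x_j^2$, with positive frequencies $\omega_j$ in rational ratios, then every motion is periodic.

In 1873, Bertrand \cite{Bertrand} proved that the harmonic and Newtonian attractions are the only central forces under which all bounded orbits close.
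The corresponding problem without rotational symmetry is open in general. For anharmonic oscillators, it takes the following form.

\begin{quest}
\label{Closed}
Let $d\ge2$. Can a potential of degree greater than $2$ have a non-degenerate local minimum near which all motions are periodic?
\end{quest}

The condition $d\ge 2$ is needed because small oscillations on a line are always periodic.
Some condition like polynomiality is needed too.
The rational function $x^2+x^{-2}$ is \emph{isochronous} on the positive half-line, i.e., all its oscillations have the same period. The same is true on the whole line of the real analytic function $y(x)^2$, where $x=y+\frac12\sqrt{1+y^2}$.
Adding copies of either function in separate variables, we get non-quadratic examples in every dimension in which all motions are periodic.
Chalykh and Veselov \cite{CV} classified the rational isochronous potentials on the line and raised the matter of generalizations to higher dimension.

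The usual way to approach closed orbits in higher dimension is to look for $2d-1$ independent first integrals; the survey of Miller, Post, and Winternitz \cite{MPW} describes the theory for integrals polynomial in $p$.
For homogeneous $V$, Yoshida \cite{Y84,Y87} reduced the variational equation along a straight-line motion to the hypergeometric equation.
Morales-Ruiz and Ramis \cite{MR} used this to obtain necessary conditions for integrability. In the work closest to ours, Maciejewski, Przybylska, and Yoshida \cite{MPY} obtained necessary conditions for the existence of further integrals.
These methods require integrals which are meromorphic near a whole \emph{complex} orbit.
Periodicity of the real motions supplies no such integrals. It controls the monodromy of a single loop, and this leaves a set of possible Hessian eigenvalues which is dense in a union of intervals.

Our main result is a negative answer to Question~\ref{Closed}, in all degrees and dimensions.

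\begin{thm}
\label{Main}
Let $d\ge2$, and let $x_0$ be a non-degenerate local minimum of a potential $V$ on $\R^d$. If all points in some neighborhood of $(x_0,0)$ are periodic, then $V$ has degree $2$.
\end{thm}

A counterexample would be ruled out by the following chain of deductions:
$$\xymatrix@C=6pc@R=3pc{
\txt{closed orbits\\ near $x_0$}\ar[r]^-{\txt{normal form,\\ specialization}}
&\txt{a counterexample with\\ algebraic coefficients}\ar[d]^-{\txt{analytic\\ continuation}}\\
\txt{periodic flow for\\ the leading form}\ar[d]_-{\txt{Gelfond--\\ Schneider}}
&\txt{closed orbits\\ at all energies}\ar[l]_-{\txt{Morse index}}\\
\txt{straight-line motions have\\ multipliers $-1$ or $\pm i$}\ar[r]^-{\txt{Smith theory}}
&\txt{contradiction}
}$$

In \S2, we follow a family of periodic energy surfaces as the energy varies.
The family could break down at a critical point of $V$ or by escaping to infinity along a valley.
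The first possibility is excluded by a formula for the period in terms of volumes, and the second by the constancy of the Morse index.
The index also bounds the period as the energy tends to infinity, so the leading form of $V$ inherits a periodic flow.

In \S3, we study a positive definite form of degree $k\ge4$ with periodic flow.
Yoshida's formula expresses the trace of the monodromy along a straight-line motion as $2\cos(\pi\tau)/\sin(\pi/k)$, where $\tau$ depends algebraically on the coefficients of the form.
If these are algebraic numbers, the Gelfond--Schneider theorem forces $\tau$ to be rational, and a $2$-adic calculation shows that the multipliers have order $2$ or $4$.
A circle action on a sphere has at most one orbit of this kind, whereas there are always at least two straight-line orbits.

In \S4, we remove the assumption on the coefficients. At a non-degenerate minimum, periodicity is equivalent to a system of polynomial equations over $\Q$ in the coefficients of $V$. A real counterexample would therefore give one with real algebraic coefficients.

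For confining potentials, the argument shows that periodic motions are actually rare.

\begin{thm}
\label{Rare}
Let $d\ge 2$, and let $V$ be a potential on $\R^d$ of degree greater than $2$ such that $V(x)\to+\infty$ as $|x|\to\infty$.
Suppose that $V$ has a non-degenerate critical point, or that the coefficients of its leading form are algebraic. Then the periodic points form a set of measure zero in $\R^{2d}$.
\end{thm}

It follows that the periodic points have measure zero on almost every energy surface, which is the dynamical hypothesis in the two-term semiclassical Weyl law \cite{PR}.
We have not been able to remove the second sentence from the statement of Theorem~\ref{Rare}, or the word ``non-degenerate'' from Theorem~\ref{Main}.
For Theorem~\ref{Rare}, and for strict minima in Theorem~\ref{Main}, it would suffice by Proposition~\ref{leading} to show that no positive definite form of degree at least $4$ has periodic flow. We prove this only for forms with algebraic coefficients.

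Several ingredients of \S2 are adapted from classical work.
The fact that the period depends only on the energy can be found in Gordon's paper \cite{Gordon}.
The use of the Morse index, and the relation between period and volume, have their models in the papers of Bott \cite{Bott} and Weinstein \cite{Weinstein} on manifolds all of whose geodesics are closed.
The choice of base points in a valley uses the device behind Ekeland's variational principle \cite{Ekeland}.

\section{Continuation in the energy}

From now on, $d\ge2$. In this section $V$ is any potential, $k$ is its degree, and $V_k$ is its leading form.

A \emph{well of energy $E$} is a bounded component $D$ of $\{V<E\}$ whose boundary contains no critical point of $V$.
The set
$$\Sigma(D):=\{(x,p)\mid x\in\overline D,\ H(x,p)=E\}$$
is a compact connected analytic hypersurface, invariant under the flow, on which $\xi$ does not vanish.
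Moving $\partial D$ along the gradient lines of $V$, we obtain wells of all energies close to $E$.
A \emph{family of wells} is a collection of wells $D_E$, indexed by their energies, which range over an open interval $J$, and obtained locally in this way. It satisfies
\begin{equation}
\label{nested}
D_E=D_{E'}\cap\{V<E\}\qquad(E<E').
\end{equation}
We write $\Sigma_E:=\Sigma(D_E)$. The union of the $\Sigma_E$ is a connected open subset of phase space.
A \emph{periodic family} is a family of wells together with an analytic function $T\colon J\to(0,\infty)$ such that $\phi_{T(E)}$ is the identity on $\Sigma_E$ for all $E\in J$.

The \emph{action} of a segment of a motion is $\int p\cdot dx=\int|p|^2dt$.
If $\theta$ is a smooth function on an open subset of phase space with $\phi_{\theta(z)}(z)=z$, and $I(z)$ is the action of the motion through $z$ over $[0,\theta(z)]$, then Stokes' theorem gives
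\begin{equation}
\label{Gordon}
dI=\theta\,dH.
\end{equation}
For a periodic family, the action over time $T(E)$ is therefore a function $I(E)>0$ of the energy alone, and $I'=T$.

\begin{lem}
\label{local}
Let $D$ be a well, and suppose $\phi_{t_0}(z_0)=z_0$, where $z_0\in\Sigma(D)$ and $t_0>0$.
Then $(t_0,z_0)$ has a neighborhood $W$ with the following property. If
$$P:=\{(t,z)\in W\mid\phi_t(z)=z\}$$
projects to a set of positive measure in phase space, then $D$ belongs to a periodic family such that $T(H(z))=t$ for all $(t,z)\in P$.
\end{lem}

\begin{proof}
Take $W=(t_0-\delta,t_0+\delta)\times B$, where $B$ is a small box around $z_0$ in an analytic coordinate system which includes $H$.
Put $D$ in a family of wells over $J:=H(B)$, so that $B\subset\bigcup_{E\in J}\Sigma_E$.
By the implicit function theorem, we can arrange that the solutions in $W$ of
$$\langle\phi_t(z)-z,\xi(z_0)\rangle=0$$
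form the graph of a positive analytic function $\theta$ on $B$. This graph contains $P$.
If the projection of $P$ has positive measure, the analytic map $z\mapsto\phi_{\theta(z)}(z)-z$ vanishes on $B$.
By \eqref{Gordon}, $d\theta\wedge dH=0$, so $\theta=T\circ H$ for an analytic function $T$ on $J$.
The identity $\phi_{T(H(z))}(z)=z$ extends from $B$ to $\bigcup_{E\in J}\Sigma_E$ by analytic continuation.
\end{proof}

For the rest of this section, we make the following assumption:
\begin{equation}
\label{hyp}
\text{the periodic points in }\bigcup_{D\text{ a well}}\Sigma(D)\text{ form a set of positive measure.}
\end{equation}
Countably many of the neighborhoods $W$ cover all the pairs $(t_0,z_0)$ to which Lemma~\ref{local} applies, so a periodic family exists.
We fix one which is defined on a maximal interval $J=(E_-,E_+)$, and we fix $E_0\in J$.
As $V$ is bounded below on $D_{E_0}$, the number $E_-$ is finite.
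Let $\Omega(E)$ be the volume of $\{(x,p)\mid x\in D_E,\ H<E\}$. This is a constant multiple of $\int_{D_E}(E-V)^{d/2}dx$.

\begin{lem}
\label{volume}
For $E\in J$,
\begin{equation}
\label{ratio}
\frac{T(E)}{I(E)}=\frac{\int_{D_E}(E-V)^{d/2-1}dx}{2\int_{D_E}(E-V)^{d/2}dx}.
\end{equation}
Consequently, $I$ is a positive constant multiple of $\Omega^{1/d}$.
\end{lem}

\begin{proof}
The Liouville measure on $\Sigma_E$ is invariant under the flow, and its image in $D_E$ is proportional to $(E-V)^{d/2-1}dx$.
The time average of $|p|^2=2(E-V)$ on every orbit is $I/T$, so its average with respect to this measure is also $I/T$.
This is \eqref{ratio}, which can be rewritten as $I'/I=\frac1d\,\Omega'/\Omega$.
\end{proof}

The \emph{index} of a segment $x\colon[0,L]\to\R^d$ of a motion is the largest dimension of a subspace of $H_0^1([0,L],\R^d)$ on which
$$Q(\eta):=\int_0^L\bigl(|\dot\eta|^2-\langle V''(x(t))\eta,\eta\rangle\bigr)dt$$
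is negative definite.
It is unchanged by rescaling space, time, and potential compatibly. A lower bound for it persists under small changes in the initial conditions and in the coefficients of the potential.

\begin{lem}
\label{bounded index}
There exists $\nu$ such that for all $E\in J$, every segment of a motion on $\Sigma_E$ of duration at most $T(E)$ has index at most $\nu$.
\end{lem}

\begin{proof}
Each $z\in\Sigma_E$ determines a critical point, with $\sigma=T(E)$, of the functional
$$S_E(x,\sigma):=\int_0^1\Bigl(\frac{|x'(s)|^2}{2\sigma}+\sigma\bigl(E-V(x(s))\bigr)\Bigr)ds$$
on $H^1(\R/\Z,\R^d)\times(0,\infty)$.
Indeed, the critical point equations say that $x(t/\sigma)$ is a motion of energy $E$.
Linearizing them identifies the kernel of the Hessian with the space of pairs $(\zeta,h)\in\R^{2d}\times\R$ such that
$$dH_z(\zeta)=0,\qquad d\phi_{T(E)}(\zeta)+h\,\xi(z)=\zeta.$$
Since $\phi_{T(E)}$ is the identity on $\Sigma_E$, these are the pairs with $\zeta$ tangent to $\Sigma_E$ and $h=0$.
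The kernel thus has dimension $2d-1$ for every $z$.

The Hessian is a compact perturbation of a coercive form, and it depends continuously on $z$.
As its nullity is constant, its Morse index is finite and locally constant, so it takes a single value $\nu$ on the connected set $\bigcup_{E\in J}\Sigma_E$.
The form $Q$ of a segment of duration at most $T(E)$ is a restriction of this Hessian.
\end{proof}

The next lemma produces segments which violate this bound.

\begin{lem}
\label{large index}
Let $U$ be a potential such that $U(0)=0$ and $U\ge0$ near $0$.
Then $U$ has a segment of a motion which starts at $0$, has energy in $(0,1)$, and has index greater than $\nu$.
If $U$ is homogeneous, there is also such a segment of energy $1$.
\end{lem}

\begin{proof}
Suppose first that $U$ is homogeneous, necessarily of even degree $m$.
Let $e$ be a point where $U$ attains its maximum on the unit sphere, so $\nabla U(e)=mU(e)e$ and $U(e)>0$.
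The motion with initial data $(0,\sqrt2e)$ is $y(t)=\psi(t)e$, where $\ddot\psi=-mU(e)\psi^{m-1}$. It oscillates periodically.

Let $\eta$ equal $\dot y$ between two consecutive zeros of $\dot\psi$ and equal $0$ elsewhere.
As $\dot y$ solves the variational equation, $Q(\eta)=0$.
On any slightly larger interval, $\eta$ is not in the kernel of $Q$, because $\dot\eta$ is discontinuous. Hence $Q$ takes negative values on functions supported in that interval.
Using $\nu+1$ disjoint intervals of this kind, we get a segment of energy $1$ and index greater than $\nu$.

In general, as $r\to0^+$, the polynomial $r^{-m}U(ry)$ tends to the lowest non-zero homogeneous component of $U$, where $m$ is the degree of that component. The limit is non-negative.
For small $r$, therefore, $r^{-m}U(ry)$ has a segment starting at $0$ of energy $1$ and index greater than $\nu$.
This rescales to a segment for $U$ of energy $r^m$.
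\end{proof}

\begin{lem}
\label{valley}
If $E_+<\infty$, then $D_+:=\bigcup_{E\in J}D_E$ is bounded.
\end{lem}

\begin{proof}
By \eqref{nested}, $D_+$ is a component of $\{V<E_+\}$ on which $V$ is bounded below.
Thus $g:=(E_+-V)^{1/(2k)}$ is bounded on $\overline{D_+}$ and vanishes on $\partial D_+$.
Suppose $w_n\in D_+$ tends to infinity, and let $x_n$ maximize $g(x)-|x-w_n|$ on $\overline{D_+}$.
Then $g(x_n)\ge g(w_n)>0$ and $|x_n-w_n|\le\sup g$, so $x_n$ lies in $D_+$ and tends to infinity. Moreover,
\begin{equation}
\label{pick}
g(x)\le g(x_n)+|x-x_n|\qquad(x\in D_+).
\end{equation}
Since each $D_E$ is bounded, $\epsilon_n:=E_+-V(x_n)$ tends to $0$.

Choose $\ell_n>0$ so that the polynomial
$$U_n(y):=\epsilon_n^{-1}\bigl(V(x_n+\ell_ny)-V(x_n)\bigr)$$
has supremum norm $1$ on the unit ball.
The coefficients of the $U_n$ are bounded. As the leading form of $U_n$ is $\epsilon_n^{-1}\ell_n^kV_k$, we have $\ell_n=O(\epsilon_n^{1/k})$.
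Passing to a subsequence, we may assume that $U_n$ converges to a non-zero polynomial $U$ with $U(0)=0$.
There is a ball around $0$ on which $U_n<1$ for all $n$. For $y$ in this ball, $x_n+\ell_ny\in D_+$, and \eqref{pick} gives
$$(1-U_n(y))^{1/(2k)}\le1+\epsilon_n^{-1/(2k)}\ell_n|y|=1+o(1).$$
Thus $U\ge0$ near $0$.

By Lemma~\ref{large index}, there are $L>0$ and $v\in\R^d$, with $0<|v|^2/2<1$, such that for large $n$, the motion $y_n\colon[0,L]\to\R^d$ for $U_n$ with initial data $(0,v)$ has index greater than $\nu$.
The corresponding motion for $V$ is $x_n+\ell_ny_n(\sqrt{\epsilon_n}\,t/\ell_n)$.
Its energy $E_n$ lies between $V(x_n)$ and $E_+$, so for large $n$ it lies on $\Sigma_{E_n}$, and $E_n>E_0$.
Its action is $O(\ell_n\sqrt{\epsilon_n})$, which is eventually less than $I(E_0)\le I(E_n)$.
Its duration is therefore less than $T(E_n)$, contrary to Lemma~\ref{bounded index}.
\end{proof}

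\begin{prop}
\label{global}
Under assumption \eqref{hyp}, we have $E_+=\infty$, $E_-=\min V$, and $D_E=\{V<E\}$ for all $E\in J$.
The set of critical points of $V$ is connected and equals $\{V=E_-\}$.
\end{prop}

\begin{proof}
Let $E_*$ be a finite endpoint of $J$. Put $K=\overline{D_+}$ if $E_*=E_+$, and $K=\bigcap_{E\in J}\overline{D_E}$ if $E_*=E_-$.
By Lemma~\ref{valley}, $K$ is compact in both cases, and it is connected. We claim that $V=E_*$ everywhere on $K$.

Suppose not, so that $V<E_*$ at some point of $K$.
For $E\in J$ near $E_*$, the sets $D_E$ are uniformly bounded and contain a fixed ball on which $E-V$ is bounded away from $0$.
Since $d\ge2$, the right hand side of \eqref{ratio} stays between two positive constants as $E\to E_*$.
It is the derivative of $\log I$, so $I$ and $T$ also stay between positive constants.

If $K$ contained a critical point $x_*$ with $V(x_*)=E_*$, then $(x_*,0)$ would be a limit of points $z_n\in\Sigma_{E_n}$ with $E_n\to E_*$.
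The motions through the $z_n$ would converge to the equilibrium, uniformly on bounded time intervals. This would give $I(E_n)\to0$, which is not the case.

It follows that $K\cap\{V<E_*\}$ is a well of energy $E_*$, and that the family of wells extends past $E_*$.
Choose $E_n\in J$ tending to $E_*$ so that $T(E_n)$ has a limit $t_0>0$.
By continuity, $\phi_{t_0}(z_0)=z_0$ for any $z_0\in\Sigma_{E_*}$.
Let $W$ be as in Lemma~\ref{local}. The set of $z\in\bigcup_{E\in J}\Sigma_E$ with $(T(H(z)),z)\in W$ is open and non-empty.
The lemma therefore gives a periodic family around $E_*$ whose period function agrees with $T$ on an interval, and hence wherever both are defined.
This contradicts the maximality of $J$ and proves the claim.

The claim cannot hold for $E_*=E_+$, so $E_+=\infty$.
By \eqref{nested}, the open set $\bigcup_{E\in J}D_E$ is then closed, so it is $\R^d$, and $D_E=\{V<E\}$.
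For $E_*=E_-$, we now have $K=\{V\le E_-\}$, and the claim shows that $E_-=\min V$.
Every point outside $K$ is on the boundary of a well, so it is not critical.
\end{proof}

We say that a positive definite form $U$ has \emph{periodic flow} if, for some $T>0$, the time-$T$ map of its flow is the identity on the surface $\frac12|p|^2+U(x)=1$.

\begin{prop}
\label{leading}
Under assumption \eqref{hyp}, the leading form $V_k$ is positive definite and has periodic flow.
\end{prop}

\begin{proof}
We may assume $V(0)=0$. By Proposition~\ref{global}, $V$ is bounded below, so $V_k\ge0$.
As $E\to\infty$, the potentials $U_E(y):=E^{-1}V(E^{1/k}y)$ converge to $V_k$.
Every motion of energy $1$ for $U_E$ has period
$$\tilde T(E):=E^{1/2-1/k}T(E),$$
and its segments of duration at most $\tilde T(E)$ have index at most $\nu$.

By Lemma~\ref{large index}, $V_k$ has a segment starting at $0$, of energy $1$ and some duration $L$, whose index is greater than $\nu$.
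So does $U_E$ for large $E$, and therefore $\tilde T(E)<L$.
On the other hand, $\tilde T(E)$ is bounded away from $0$, since these motions leave the origin with speed $\sqrt2$ and uniformly bounded acceleration.
Let $T_\infty>0$ be a limit point of $\tilde T(E)$ as $E\to\infty$.

As $1$ is a regular value of $\frac12|p|^2+V_k$, each point of that level set is a limit of points of energy $1$ for $U_E$.
Motions for $V_k$ have bounded speed and so exist for all time. Passing to the limit, all those of energy $1$ have period $T_\infty$.
Finally, if $V_k(e)=0$ for a unit vector $e$, then $\nabla V_k$ vanishes on $\R e$, and $y(t)=\sqrt2\,te$ is a non-periodic motion of energy $1$. Thus $V_k$ is positive definite.
\end{proof}

\section{Homogeneous potentials}

Let $U$ be a positive definite form on $\R^d$ of (even) degree $k\ge4$, and let $\Sigma$ be its energy surface $\frac12|p|^2+U(x)=1$.
Each curve $r\mapsto(r^2x,r^kp)$, with $r>0$ and $(x,p)\ne0$, crosses both $\Sigma$ and the unit sphere once, transversally. Thus $\Sigma$ is diffeomorphic to $S^{2d-1}$.

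If $e$ is a critical point of $U$ on the unit sphere, then $\nabla U(e)=\kappa e$, where $\kappa=kU(e)$.
There is a \emph{straight-line motion} $x(t)=\psi(t)e$ on $\Sigma$, given by
$$\ddot\psi=-\kappa\psi^{k-1},\qquad\psi(0)=0,\qquad\dot\psi(0)=\sqrt2.$$
Its least period is $4s$, where $s$ is the first positive zero of $\dot\psi$.
The symmetric matrix $U''(e)$ has $e$ as an eigenvector and so preserves $e^\perp$.
For each eigenvector in $e^\perp$, with eigenvalue $\kappa\lambda$, the variational equation has a direct summand
\begin{equation}
\label{Hill}
\ddot\eta+\kappa\lambda\,\psi(t)^{k-2}\eta=0.
\end{equation}
The coefficient $\psi^{k-2}$ is symmetric about $0$ and about $s$, so it has period $2s$.
Let $M\in\mathrm{SL}_2(\R)$ be the matrix which takes $(\eta,\dot\eta)$ at time $0$ to $(\eta,\dot\eta)$ at time $2s$.

The trace formula below is due to Yoshida \cite{Y84,Y87}. We recall its proof, since the same calculation shows that $M$ is never scalar.

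\begin{lem}
\label{trace}
We have $M\ne\pm\id$ and
$$\Tr M=\frac{2\cos\pi\tau}{\sin(\pi/k)},\qquad\text{where}\quad\tau=\frac{\sqrt{(k-2)^2+8k\lambda}}{2k}.$$
\end{lem}

\begin{proof}
Let $\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\in\mathrm{SL}_2(\R)$ be the transfer matrix of \eqref{Hill} from time $0$ to time $s$. By the symmetry about $s$,
\begin{equation}
\label{M}
M=\begin{pmatrix}\delta&\beta\\ \gamma&\alpha\end{pmatrix}
\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}
=\begin{pmatrix}\alpha\delta+\beta\gamma&2\beta\delta\\ 2\alpha\gamma&\alpha\delta+\beta\gamma\end{pmatrix}.
\end{equation}
As $t$ goes from $0$ to $s$, the variable $w:=\kappa\psi^k/k=1-\dot\psi^2/2$ goes from $0$ to $1$. In this variable, \eqref{Hill} becomes
$$2kw(1-w)\frac{d^2\eta}{dw^2}+\bigl(2(k-1)-(3k-2)w\bigr)\frac{d\eta}{dw}+\lambda\eta=0.$$
This is the hypergeometric equation with parameters
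$$a+b=\frac12-\frac1k,\qquad ab=-\frac\lambda{2k},\qquad c=1-\frac1k=a+b+\frac12,$$
so $a-b=\pm\tau$. The solutions which are even and odd in $t$ are respectively
$$u=F(a,b;c;w),\qquad v=w^{1/k}F(\tfrac12-a,\tfrac12-b;2-c;w).$$
By Gauss's connection formula \cite[\S14.53]{WW}, as $w\to1^-$,
$$u=A_0+A_1\sqrt{1-w}+O(1-w),\qquad v=B_0+B_1\sqrt{1-w}+O(1-w),$$
where
\begin{align*}
A_0&=\frac{\Gamma(c)\Gamma(\frac12)}{\Gamma(\frac12+a)\Gamma(\frac12+b)},&
A_1&=\frac{\Gamma(c)\Gamma(-\frac12)}{\Gamma(a)\Gamma(b)},\\
B_0&=\frac{\Gamma(2-c)\Gamma(\frac12)}{\Gamma(1-a)\Gamma(1-b)},&
B_1&=\frac{\Gamma(2-c)\Gamma(-\frac12)}{\Gamma(\frac12-a)\Gamma(\frac12-b)}.
\end{align*}
Since $\sqrt{1-w}=\dot\psi/\sqrt2$ has a simple zero at $t=s$, there are non-zero constants $\mu,\mu'$ such that
$$(\alpha,\beta,\gamma,\delta)=(A_0,\ \mu B_0,\ \mu'A_1,\ \mu\mu'B_1).$$
In particular $A_0B_1\ne A_1B_0$. The reflection formula for $\Gamma$ gives
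$$\Tr M=2\,\frac{A_0B_1+A_1B_0}{A_0B_1-A_1B_0}
=2\,\frac{\cos\pi a\cos\pi b+\sin\pi a\sin\pi b}{\cos\pi a\cos\pi b-\sin\pi a\sin\pi b}
=\frac{2\cos\pi\tau}{\sin(\pi/k)}.$$

If $M=\pm\id$, then $A_0A_1=B_0B_1=0$ by \eqref{M}, so either $A_1=B_0=0$ or $A_0=B_1=0$.
In the first case, one of $a,b$ is a non-positive integer and the other is a positive integer.
In the second, one is a negative element of $\frac12+\Z$ and the other is a positive element.
Either way $a+b\in\Z$, which is impossible for $k\ge4$.
\end{proof}

Trigonometric equations like the one in the next lemma were studied systematically by Conway and Jones \cite{CJ}. This one can be solved directly.

\begin{lem}
\label{cosines}
Let $k\ge3$, $\tau\in\Q$, and $\rho\in\Q\setminus\Z$. If $\sin(\pi/k)\cos\pi\rho=\cos\pi\tau$, then $e^{2\pi i\rho}\in\{-1,i,-i\}$.
\end{lem}

\begin{proof}
If $\cos\pi\rho=0$, then $e^{2\pi i\rho}=-1$, so we assume $\cos\pi\rho\ne0$.
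Fix a valuation $\operatorname{val}$ on $\overline\Q$ with $\operatorname{val}(2)=1$.
For a root of unity $\omega\ne1$, we have $\operatorname{val}(1-\omega)=2^{1-r}$ if $\omega$ has order $2^r$, and $\operatorname{val}(1-\omega)=0$ if its order is not a power of $2$.
Thus, for a root of unity $\zeta$ with $\zeta^4\ne1$,
$$\operatorname{val}(\zeta+\zeta^{-1})=\operatorname{val}(1+\zeta^2)\le\tfrac12,$$
with equality only if $\zeta^2=\pm i$. Both factors on the left hand side of
$$\bigl(2\sin(\pi/k)\bigr)(2\cos\pi\rho)=2\,(2\cos\pi\tau)$$
have this form. The right hand side has valuation at least $1$, since $2\cos\pi\tau$ is an algebraic integer.
Equality therefore holds for $\zeta=e^{\pi i\rho}$.
\end{proof}

We need two classical results.
The Gelfond--Schneider theorem \cite{Baker} implies that if $\tau$ and $e^{\pi i\tau}$ are both algebraic, then $\tau\in\Q$.
Smith's theorem \cite[Chapter III]{Bredon} says that if a finite $2$-group acts smoothly on a sphere, its fixed point set is either empty or has the mod $2$ homology of a sphere.

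\begin{prop}
\label{homogeneous}
A positive definite form $U$ of degree $k\ge4$ in $d\ge2$ variables with algebraic coefficients does not have periodic flow.
\end{prop}

\begin{proof}
Suppose it does, and let $T>0$ be minimal such that $\phi_T=\id$ on $\Sigma$. The flow defines a faithful action of the circle $\R/T\Z$ on $\Sigma$.

The sets where $U$ attains its maximum and its minimum on the unit sphere are non-empty semialgebraic sets defined over the field of real algebraic numbers.
By the Tarski--Seidenberg principle \cite[Chapter 5]{BCR}, they contain points $e_1$ and $e_2$ with algebraic coordinates.
We may take $e_1\ne\pm e_2$: this is automatic unless $U$ is constant on the sphere, and then any two coordinate vectors will do.
Let $C_1$ and $C_2$ be the corresponding straight-line orbits in $\Sigma$. They are distinct.

Fix $j\in\{1,2\}$ and one of the equations \eqref{Hill} for $e=e_j$. The numbers $\lambda$ and $\tau$ are algebraic.
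The tangent space to $\Sigma$ at $z_j:=(0,\sqrt2e_j)$ is
\begin{equation}
\label{tangent}
\R\,\xi(z_j)\oplus(e_j^\perp\times e_j^\perp),
\end{equation}
and $d\phi_T$ is the identity on it, so $M$ has finite order.
As $M\ne\pm\id$, its eigenvalues are $e^{\pm\pi i\rho}$ for some $\rho\in\Q\setminus\Z$.
By Lemma~\ref{trace},
$$\cos\pi\tau=\sin(\pi/k)\cos\pi\rho.$$
This shows that $e^{\pi i\tau}$ is algebraic, so $\tau\in\Q$.
By Lemma~\ref{cosines}, the eigenvalues of $M^2$ lie in $\{-1,i,-i\}$.

The stabilizer $G_j\subset\R/T\Z$ of $z_j$ is generated by the least period $4s$ of $C_j$.
This generator acts trivially on the first summand of \eqref{tangent} and by a direct sum of matrices $M^2$ on the second.
A diffeomorphism of finite order of a connected manifold is trivial if it has a fixed point at which its derivative is the identity. Hence $G_j$ has order $2$ or $4$.
Its fixed point set is a closed submanifold of $\Sigma$ which contains $C_j$ and has dimension $1$ at $z_j$, so the circle $C_j$ is one of its components.
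By Smith's theorem, there is no other component.

Since $G_1$ and $G_2$ are $2$-subgroups of a circle, one contains the other, say $G_1\subseteq G_2$.
Then $G_1$ fixes $C_2$ pointwise, so $C_2\subseteq C_1$, which is absurd.
\end{proof}

\section{The main theorems}

It remains to pass from real coefficients to algebraic ones. For this, we express periodicity in terms of the Birkhoff normal form.

Fix positive integers $m_1,\ldots,m_d$ and $k\ge3$, and consider the potentials
\begin{equation}
\label{shape}
V=\frac12\sum_{j=1}^dm_j^2x_j^2+V_3+\cdots+V_k,
\end{equation}
where $V_i$ is a form of degree $i$. Let $H_2$ be the quadratic part of the energy \eqref{energy}. Its flow has period $2\pi$.

On the forms of any given degree in $(x,p)$, the Poisson bracket with $H_2$ is a semisimple operator defined over $\Q$.
Its kernel and image are therefore complementary, and both they and its inverse on the image are defined over $\Q$.
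Birkhoff's procedure \cite[Chapter III]{Birkhoff} removes the component of $H$ in the image, one degree at a time, by the formal time-$1$ flow of a form chosen in the image.
It produces a formal symplectic change of coordinates, tangent to the identity, after which
$$H=H_2+N,\qquad\{H_2,N\}=0,$$
where $N$ is a power series beginning in degree at least $3$.
By construction, each coefficient of $N$ is a polynomial over $\Q$ in the coefficients of $V_3,\ldots,V_k$.
Writing $\xi_N$ for the Hamiltonian vector field of $N$, the Taylor series of $\phi_{2\pi}$ at the origin is given in these coordinates by
\begin{equation}
\label{return}
\phi_{2\pi}=\exp(2\pi\xi_N).
\end{equation}

\begin{lem}
\label{normal form}
Let $V$ be as in \eqref{shape}.
\begin{enumerate}
\item If $\phi_{T(H(z))}(z)=z$ for all $z$ near $0$, where $T$ is analytic at $0$ and $T(0)=2\pi$, then $dN\wedge dH_2=0$.
\item If $dN\wedge dH_2=0$, then all points near $0$ are periodic.
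\end{enumerate}
\end{lem}

\begin{proof}
For (1), put $f:=2\pi-T$. Then $\phi_{2\pi}(z)=\phi_{f(H(z))}(z)$, so $\phi_{2\pi}=\exp(f(H)\xi)$.
The exponential map is injective on formal vector fields vanishing to order at least $2$.
Comparing with \eqref{return}, we get $2\pi\,dN=f(H)\,dH$. Thus $dN\wedge dH_2=dN\wedge dH=0$.

For (2), each homogeneous component of $N$ is constant on the ellipsoid $H_2=1$, so it is a multiple of a power of $H_2$.
Therefore $N$ is a power series in $H_2$ beginning in degree at least $2$, and it can equally be written as such a series $g(H)$ in $H$.
By \eqref{return}, the system of analytic equations
$$\phi_{2\pi}(z)=\phi_\sigma(z)$$
has the formal solution $\sigma=2\pi g'(H(z))$, which has no constant term.
By Artin's approximation theorem \cite{Artin}, a system of real analytic equations with a formal solution without constant term has a convergent solution without constant term.
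If $\sigma(z)$ is such a solution, then every small $z$ has period $2\pi-\sigma(z)$.
\end{proof}

\begin{prop}
\label{specialize}
If a potential $V$ satisfies \eqref{hyp} and has a non-degenerate critical point, then it has degree $2$.
\end{prop}

\begin{proof}
By Proposition~\ref{global}, the critical set of $V$ is connected and consists of global minima. It is therefore a single non-degenerate minimum, which we may take to be $0$, with $V(0)=0$.
The same proposition shows that $\phi_{T(H(z))}(z)=z$ for all $z\ne0$.

By the analytic Morse lemma, there are analytic coordinates $w$ near the origin of phase space in which $H=|w|^2$.
Integrating the Jacobian term by term over the ball $|w|^2<E$, we find that $\Omega(E)=E^dA(E)$ for small $E>0$, where $A$ is analytic at $0$ and $A(0)>0$.
By Lemma~\ref{volume}, $I$ is a positive multiple of $EA(E)^{1/d}$, so $T=I'$ extends analytically to $0$, and $T(0)>0$.
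Multiplying $V$ by a positive constant, we may assume $T(0)=2\pi$.
The derivative of $\phi_{2\pi}$ at the origin is then the identity, so the frequencies of the linearized motion are integers.
Suppose $k:=\deg V>2$. After a rotation, $V$ has the form \eqref{shape}, and $dN\wedge dH_2=0$ by Lemma~\ref{normal form}~(1).

Keeping the $m_j$ fixed, we regard $dN\wedge dH_2=0$ as a system of polynomial equations over $\Q$ in the coefficients of $V_3,\ldots,V_k$.
By the Hilbert basis theorem, it is equivalent to a finite system.
It has a real solution with $V_k\ne0$, so by the Tarski--Seidenberg principle, it has a real algebraic solution with $V_k\ne0$.
Let $\tilde V$ be the resulting potential of degree $k$.

By Lemma~\ref{normal form}~(2), all points near the origin are periodic for $\tilde V$.
As $0$ is a non-degenerate minimum of $\tilde V$, each of these points other than the origin lies on $\Sigma(D)$ for a small well $D$. Thus $\tilde V$ satisfies \eqref{hyp}.
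By Proposition~\ref{leading}, its leading form is positive definite, so $k\ge4$, and it has periodic flow.
This contradicts Proposition~\ref{homogeneous}.
\end{proof}

Theorem~\ref{Main} follows at once.

\begin{proof}
Every point close to $(x_0,0)$ and distinct from it lies on $\Sigma(D)$ for a small well $D$ containing $x_0$.
So $V$ satisfies \eqref{hyp}, and Proposition~\ref{specialize} applies.
\end{proof}

We finish with the proof of Theorem~\ref{Rare}.

\begin{proof}
A polynomial has finitely many critical values, and the sublevel sets of $V$ are bounded.
Hence almost every point of phase space lies on $\Sigma(D)$ for some well $D$.
If the periodic points had positive measure, $V$ would therefore satisfy \eqref{hyp}.
When $V$ has a non-degenerate critical point, this is ruled out by Proposition~\ref{specialize}.
When its leading form has algebraic coefficients, it is ruled out by Propositions~\ref{leading} and~\ref{homogeneous}.
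\end{proof}

\end{document}
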